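# On Tangent Planes, Maximal Correlation, and the Strong Data Processing Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharam, Gohari, Kamath and Nair characterized the maximal correlation and the strong data processing constant $s^*(X;Y)$ through the function $H(Y)-\lambda H(X)$, and identified $s^*(X;Y)$ with the supremum of $I(U;Y)/I(U;X)$ over Markov chains $U-X-Y$. We give a shorter proof of their theorem. Both statements about $s^*(X;Y)$ follow from the observation that a plane supporting a smooth function is its tangent plane, so no near-optimal $U$ has to be built or estimated. We also show, by one use of Jensen's inequality, that an explicit binary $U$ loses at most a factor $1-\delta$ against any given ratio of relative entropies.

## I. Introduction

The dependence between $X$ and $Y$ can be measured by how well functions of the two variables correlate, or by how much relative entropy survives the channel from $X$ to $Y$. This paper concerns a theorem of Anantharam, Gohari, Kamath and Nair [1], which reads both measures off the graph of one function.

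As in [1], the alphabets $\mathcal X$ and $\mathcal Y$ are finite, and the marginals $p$ of $X$ and $p_Y$ of $Y$ are strictly positive. Let $\Delta$ be the simplex of distributions on $\mathcal X$. For $r\in\Delta$, write $r_Y(y):=\sum_x r(x)p(y|x)$. Logarithms are natural, derivatives are taken along $\Delta$, and a supremum over the empty set is $0$.

**Definition 1.** Call a real random variable *normalized* if it has mean $0$ and variance $1$. The *maximal correlation* [2] is
$$\rho_m(X;Y):=\sup\{\mathbb E[f(X)g(Y)] : f(X),\,g(Y)\text{ normalized}\}.\qquad\Box$$

**Definition 2.** The *strong data processing constant* [3] is
$$s^*(X;Y):=\sup_{r\in\Delta,\ r\ne p}\frac{D(r_Y\|p_Y)}{D(r\|p)}.\qquad\Box$$

**Definition 3.** For $\lambda\ge0$ and $r\in\Delta$, let
$$t_\lambda(r):=H(r_Y)-\lambda H(r).$$
Its *lower convex envelope*, the largest convex function below it, is
$$\mathcal K[t_\lambda](r):=\inf\sum_u w_u\,t_\lambda(r_u),$$
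where the infimum is over all ways of writing $r$ as a finite convex combination $\sum_u w_ur_u$ of points of $\Delta$. $\Box$

Erkip and Cover [4] asserted that $I(U;Y)\le\rho_m^2(X;Y)\,I(U;X)$ for every Markov chain $U-X-Y$. This was refuted in [1], whose Theorem 4 shows that the best constant is $s^*(X;Y)$ and describes both constants in terms of $t_\lambda$. That result is Theorem 1 below.

### A. Earlier proofs

The work in the known proofs lies in showing that $I(U;Y)/I(U;X)$ can come arbitrarily close to $s^*(X;Y)$. The proof in [1] chooses a nearly optimal $r$ and builds a binary $U_\epsilon$ with posteriors $r$ and $(p-\epsilon r)/(1-\epsilon)$. It differentiates $I(U_\epsilon;Y)-\lambda I(U_\epsilon;X)$ in $\epsilon$ and then removes two slack parameters. The opposite inequality is proved separately, after a cardinality reduction.

The shortest proof we know of is that of Polyanskiy and Wu ([5, Appendix B]; see also [6, Theorem 4]), which also covers general alphabets. It keeps the family $U_\epsilon$ and shows that the second posterior contributes only $o(\epsilon)$. Extensions to the hypercontractivity ribbon and to other divergences appear in [7], [8], [9].

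The proof in Section II-A uses no such family, and hence no expansion of mutual information, remainder estimate or limit of ratios. It needs no cardinality bound either.

### B. Earlier uses of envelopes and tangents

The ingredients of our proof are known. The correspondence between auxiliary variables and the envelope of $t_\lambda$ goes back to Witsenhausen and Wyner [10] and is used in [1]. Relative entropy is the gap between entropy and its tangent plane, as in Bregman [11].

The closest work is that of Guo [12, Section 4.2], who records identity (1) below for binary pairs and concludes that $s^*\le\lambda$ exactly when the tangent line lies below the curve. Supporting tangents for binary pairs already occur in [13]. Guo presents the identity as the binary form of the envelope characterization, and quotes the mutual information formula from [1], [6]. Our point is that the identity proves both statements, on every finite alphabet.

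## II. Main Results

We use one textbook fact about convexity, the one behind the usual proof of Jensen's inequality [14, Theorem 23.4]:

> If $k$ is a real-valued convex function on a convex subset of $\mathbb R^n$ and $p$ is a relative interior point of that set, then there is an affine function $\ell\le k$ with $\ell(p)=k(p)$.

### A. The geometric characterization of $\rho_m^2(X;Y)$ and $s^*(X;Y)$

**Theorem 1** ([1, Theorem 4]). *Let $\lambda\ge0$.*

1. *The Hessian of $t_\lambda$ at $p$ is positive semidefinite if and only if $\lambda\ge\rho_m^2(X;Y)$.*
2. *The equality $\mathcal K[t_\lambda](p)=t_\lambda(p)$ holds if and only if $\lambda\ge s^*(X;Y)$. Moreover,*
$$\sup_{U:\ U-X-Y,\ I(U;X)>0}\frac{I(U;Y)}{I(U;X)}=s^*(X;Y).$$

*Proof of 1).* This short computation is the one in [1], with the two results cited there written out. The lines through $p$ have the form $r=p\,(1+\epsilon f)$ with $\mathbb Ef(X)=0$. Along such a line, $r_Y=p_Y(1+\epsilon\hat f)$, where $\hat f(y):=\mathbb E[f(X)\mid Y=y]$. Since $(z\log z)''=1/z$, the second derivative of $t_\lambda$ at $\epsilon=0$ is
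$$\lambda\,\mathbb Ef(X)^2-\mathbb E\hat f(Y)^2 .$$
So the Hessian is positive semidefinite exactly when $\|\hat f(Y)\|_2\le\sqrt\lambda$ for every normalized $f(X)$. Now $\mathbb E[f(X)g(Y)]=\mathbb E[\hat f(Y)g(Y)]$ and $\mathbb E\hat f(Y)=0$. By Cauchy–Schwarz and its equality case, the supremum of this expectation over normalized $g(Y)$ is $\|\hat f(Y)\|_2$. The condition is therefore $\rho_m(X;Y)\le\sqrt\lambda$. ∎

*Proof of 2).* The function
$$L(r):=\lambda\sum_x r(x)\log p(x)-\sum_y r_Y(y)\log p_Y(y)$$
is linear in $r$, and the definition of relative entropy gives
$$t_\lambda(r)-L(r)=\lambda D(r\|p)-D(r_Y\|p_Y).\tag{1}$$
Both relative entropies are smooth near $r=p$ and take their minimum value $0$ there. Hence the right side vanishes at $p$ together with its gradient, so $L$ is the tangent plane of $t_\lambda$ at $p$.

For a Markov chain $U-X-Y$, with $U$ on any alphabet, let $R\in\Delta$ be the posterior of $X$ given $U$. Then $\mathbb ER=p$, and $R_Y$ is the posterior of $Y$. Thus $\mathbb E\,t_\lambda(R)=H(Y|U)-\lambda H(X|U)$, that is,
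$$\mathbb E\,t_\lambda(R)-t_\lambda(p)=\lambda I(U;X)-I(U;Y).\tag{2}$$

We claim that the following are equivalent:

- (a) $\mathcal K[t_\lambda](p)=t_\lambda(p)$;
- (b) $t_\lambda\ge L$ on $\Delta$;
- (c) $\mathbb E\,t_\lambda(R)\ge t_\lambda(p)$ for every Markov chain $U-X-Y$.

(a)⇒(b). Take an affine $\ell\le\mathcal K[t_\lambda]$ with equality at $p$. Then $t_\lambda-\ell$ is nonnegative and vanishes at the interior point $p$, so its gradient vanishes there. Hence $\ell$ is the tangent plane $L$, and $L\le t_\lambda$.

(b)⇒(c). We have $\mathbb E\,t_\lambda(R)\ge\mathbb EL(R)=L(p)=t_\lambda(p)$.

(c)⇒(a). Any convex combination $p=\sum_uw_ur_u$ defines a Markov chain with joint law $w_ur_u(x)p(y|x)$, so $\sum_uw_ut_\lambda(r_u)\ge t_\lambda(p)$. The one-term combination gives equality.

By (1), condition (b) says that $\lambda\ge s^*(X;Y)$, which proves the first assertion. By (2), condition (c) says that $\lambda\ge\sup I(U;Y)/I(U;X)$. (A chain with $I(U;X)=0$ has $R=p$ almost surely and imposes no constraint.) Since (b) and (c) hold for the same $\lambda\ge0$, the two thresholds are equal. ∎

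*Remarks:*

- In [1], $\lambda$ is restricted to $[0,1]$. This makes no difference, since $\rho_m\le1$ by Cauchy–Schwarz and $s^*\le1$ by data processing.
- The function $t_\lambda-L$ always has a critical point at $p$. This point meets the second-order necessary condition for a minimum exactly when $\lambda\ge\rho_m^2$, and it is a global minimum exactly when $\lambda\ge s^*$. This recovers the inequality $\rho_m^2\le s^*$ of [3].

### B. Alternate proof of tightness, with an explicit binary $U$

The proof of Theorem 1 is complete, but it does not exhibit a good $U$. A footnote in [1] observes that binary $U$ suffice, and the next result recovers this with a loss that does not depend on $r$, $p$ or the channel.

The variable is the $U_\epsilon$ of [1], described by its conditional law given $X$. We replace its asymptotic analysis by a comparison of two convex functions, a familiar way of bounding one divergence by another (see [15]). The expression of $I(U;X)$ as a Jensen gap is also used in [9].

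**Theorem 2.** *Let $r\in\Delta$ with $r\ne p$, and let $0<\delta<1$. Choose $c>0$ so that $f(x):=c\,r(x)/p(x)\le\delta$ for all $x$. Let $U\in\{0,1\}$ satisfy $\mathbb P(U=1\mid X,Y)=f(X)$. Then $I(U;X)>0$ and*
$$\frac{I(U;Y)}{I(U;X)}\ \ge\ (1-\delta)\,\frac{D(r_Y\|p_Y)}{D(r\|p)}.$$

*Proof.* The event $U=1$ has probability $c$, and given this event $X$ and $Y$ have laws $r$ and $r_Y$. Hence $I(U;X)>0$. Mutual information is the average relative entropy of the posterior from the prior, so keeping only the term $U=1$ gives
$$I(U;Y)\ge c\,D(r_Y\|p_Y).\tag{3}$$

Let $h$ be the binary entropy function. The continuous function $z\log z+(1-\delta)h(z)$ is convex on $[0,\delta]$, because its second derivative is $\frac{\delta-z}{z(1-z)}$. Jensen's inequality for $f(X)$, whose mean is $c$, gives
$$(1-\delta)\big[h(c)-\mathbb E\,h(f(X))\big]\le\mathbb E[f(X)\log f(X)]-c\log c .$$
This is exactly
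$$(1-\delta)\,I(U;X)\le c\,D(r\|p).\tag{4}$$
Dividing (3) by (4) finishes the proof. ∎

*Remarks:*

- Taking the supremum over $r$ and $\delta$ shows that binary $U$ suffice in Theorem 1. It also gives a second proof of (a)⇒(b), without a supporting plane on $\Delta$. Indeed, (a) and (2) bound the ratio by $\lambda$ for every binary $U$, so $\lambda\ge s^*(X;Y)$.
- In the counterexample of [1], $X$ is a uniform bit, $0$ is erased with probability $\frac13$, and $1$ is erased with probability $\frac12$. There $\rho_m^2=0.6$. The point mass $r$ at $1$ has relative entropy ratio $\frac12\log_2\frac{12}5>0.63$. With $f(0)=0$ and $f(1)=\delta=0.04$, Theorem 2 gives $I(U;Y)/I(U;X)>0.96\times0.63>0.6$, without evaluating either mutual information.

## III. Conclusion

The inequality $D(r_Y\|p_Y)\le\lambda D(r\|p)$ for all $r$ says that $t_\lambda$ lies above its tangent plane at $p$. The inequality $I(U;Y)\le\lambda I(U;X)$ for all $U$ says that $t_\lambda$ satisfies Jensen's inequality at $p$. Because $t_\lambda$ is differentiable at the interior point $p$, each is equivalent to contact with the convex envelope there. When an explicit auxiliary variable is wanted, Theorem 2 supplies one.
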